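\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{t_{\mathrm{burn}}}
\newcommand{\te}{t_{\mathrm{heal}}}

\title{Tight Bounds for the Metropolis Process and Simulated Annealing on Graphs of Given Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metropolis process (MP) and Simulated Annealing (SA) search for a large independent set by adding and deleting one vertex at a time. Chen, Mikulincer, Reichman and Wein showed that on some $n$-vertex graphs of average degree $d$, MP with a fixed temperature needs $\exp(\Omega(n/d))$ steps to exceed an approximation ratio of $O(\log(d)/d)$. This left a gap of $\log d$ to the greedy guarantee, and they asked whether the bound extends to SA.

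We show that the worst-case ratio is $\Theta(\sqrt{\log\log d}/d)$, whatever the temperature schedule, for all $d$ from a large constant up to $n/\log^2 n$. In one direction, we construct graphs on which no schedule, even an adaptive one, exceeds this ratio within $\exp(\Omega(n\log(d)/d))$ steps from the empty set. The exponent is optimal up to a constant factor. In the other direction, every schedule attains this ratio in expectation within $n$ steps, on every graph of average degree at most $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Simulated Annealing (SA) \cite{KGV} is a local search heuristic that always accepts an improving move and accepts a worsening move with a probability set by a temperature. When the temperature is held constant, it is known as the Metropolis process (MP) \cite{MRRTT}. A slow enough cooling schedule leads to an optimal solution \cite{Haj88}, but this says nothing about the solutions found in a reasonable number of steps. Mixing time lower bounds do not settle the matter either. They concern a worst-case starting state and a single temperature, whereas the algorithm starts from the empty solution and may change its temperature as it runs.

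Chen, Mikulincer, Reichman and Wein \cite{CMRW} addressed this question for the maximum independent set problem. Their main theorem gives graphs with $\Theta(n)$ vertices and average degree $\Theta(d)$ on which MP, at any \emph{fixed} temperature, achieves a ratio of only $O(\log(d)/d)$ in $\exp(\Omega(n/d))$ steps, except with probability $\exp(-n/(d\log d))$. The randomized greedy algorithm, which is MP at temperature zero, guarantees a ratio of $1/(d+1)$. For changing temperatures they obtained a lower bound on dense graphs, and they asked for one on sparse graphs.

We extend the lower bound to all schedules and close the gap between $1/d$ and $\log(d)/d$. The answer is neither of the two.

\subsection{Our results}

Let $\alpha(G)$ be the independence number of $G$, and let $I_j$ be the independent set after $j$ steps, with $I_0=\emptyset$. A \emph{schedule} is any rule that chooses the temperature of the next step from the graph and the past of the process. This covers MP, SA and randomized greedy; see Section~\ref{sec:prelim} for the definitions. Logarithms are natural. In the statements below, $C$ and $d_0$ are large universal constants, and we assume
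\begin{equation}\label{eq:range}
d_0\le d\le \frac{n}{\log^2 n}.
\end{equation}

\paragraph{Hard instances for every schedule.}
Tur\'an's theorem gives an independent set of size $n/(d+1)$ in any graph of average degree $d$. On our graphs the process stays within a constant factor of this bound, although the independence number is nearly linear.

\begin{theorem}\label{thm:hard}
There is an $n$-vertex graph $G$ with average degree between $d/5$ and $d$ such that:
\begin{itemize}
\item $\alpha(G)\ge \dfrac{n}{C\sqrt{\log\log d}}$.
\item For every schedule, adaptive or not,
\[
\PP\left(\max_{j\le \exp\left(\frac{n\log d}{Cd}\right)}|I_j|>\frac{Cn}{d}\right)\le \exp\left(-\frac{n\log\log d}{Cd\log d}\right).
\]
\end{itemize}
\end{theorem}

Compared with the main theorem of \cite{CMRW}, the temperature no longer has to be fixed, the ratio drops from $\log(d)/d$ to $\sqrt{\log\log d}/d$, and the exponent of the running time gains a factor of $\log d$. The failure probability is also smaller for large $d$. Taking $d$ constant answers their question about SA on sparse graphs.

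Taking $d=n^{1-\eps}$ gives graphs with $\alpha(G)=\Omega(n/\sqrt{\log\log n})$ on which every schedule finds only $O(n^\eps)$ vertices in $\exp(\Omega(n^\eps\log n))$ steps. The dense-graph theorem of \cite{CMRW} has $\alpha(G)=\Theta(n^{1-2\eps})$ and $\exp(n^\eta)$ steps for some $\eta>0$.

\paragraph{A matching guarantee.}
The factor $\sqrt{\log\log d}$ cannot be removed.

\begin{theorem}\label{thm:easy}
For every $n$-vertex graph $G$ of average degree at most $d$ and every schedule,
\[
\EE\Big[\max_{j\le n}|I_j|\Big]\ge \frac{\sqrt{\log\log d}}{Cd}\,\alpha(G).
\]
\end{theorem}

The failure probability in Theorem~\ref{thm:hard} is at most $1/n$ under \eqref{eq:range}, so the two theorems determine the ratio.

\begin{corollary}\label{cor:ratio}
Assign a schedule to each graph in any way, and let $n\le N\le\exp(n\log(d)/(Cd))$. Taking the minimum over $n$-vertex graphs of average degree at most $d$,
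\[
\min_G\ \frac{\EE[\max_{j\le N}|I_j|]}{\alpha(G)}=\Theta\left(\frac{\sqrt{\log\log d}}{d}\right).
\]
\end{corollary}

In the worst case, then, no choice of temperatures gains more than a constant factor over $n$ steps of randomized greedy, unless it is given time exponential in $n\log(d)/d$.

\paragraph{Dependence on the independence number.}
Both theorems come from a trade-off between the size of the optimum and the size of the set that is found.

\begin{theorem}\label{thm:tradeoff}
Let $1\le K\le\sqrt{\log\log d}$ and $\kappa=\dfrac{n\log\log d}{K^2d}$.
\begin{enumerate}
\item[(a)] There is an $n$-vertex graph $G$ with average degree between $d/5$ and $d$ and with $\alpha(G)\ge n/(CK)$ such that, for every schedule,
\[
\PP\left(\max_{j\le\exp(\kappa\log(d)/C)}|I_j|>C\kappa\right)\le\exp\left(-\frac{\kappa\log\log d}{C\log d}\right).
\]
\item[(b)] For every $n$-vertex graph $G$ of average degree at most $d$ with $\alpha(G)\ge n/K$, and every schedule, $\max_{j\le n}|I_j|\ge\kappa/C$ with probability at least $1/2$.
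\end{enumerate}
\end{theorem}

Theorem~\ref{thm:hard} is part (a) with $K=\sqrt{\log\log d}$. The running time in part (a) is optimal up to the constant in the exponent: at infinite temperature, MP exceeds size $C\kappa$ in $\exp(O(\kappa\log d))$ expected steps (Proposition~\ref{prop:escape}).

\subsection{Proof approach}

We first explain where $\log\log d$ comes from. Let $S$ be an independent set of linear size, and suppose degrees are of order $D$. Before anything can block them, about $M=|S|/D$ random vertices of $S$ enter the current set. Call them \emph{seeds}. For the process to stay small, later vertices must dominate almost all of $S$ while avoiding the seeds. In effect they must locate the seeds, which takes about $M\log D$ bits of information. When an $e^{-y}$ fraction of $S$ is undominated, about $My$ bits have been gained. The next vertex is uniform among at least about $e^{-y}|S|$ choices, so it conveys only $O(y)$ further bits. Thus $y$ grows by at most a constant factor every $M$ additions, and $\Omega(M\log\log D)$ additions are needed. Section~\ref{sec:easy} makes this precise by counting trajectories.

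The hard instance follows this rate of growth. As in \cite{CMRW}, we block a large independent set $S$ with clique-like gadgets, which fill quickly and hold few vertices. Our gadgets, called \emph{cells}, come in three groups.

The \emph{filter} consists of $O(\log\log D)$ layers of $M$ cells. Vertices in one cell have many different random neighborhoods in $S$, so a cell can select one that avoids the seeds. The edge density doubles from each layer to the next. After a short burn-in, only $M$ vertices of $S$ are undominated.

The filter is only temporary, since a schedule that allows deletions can gradually wear it down. It lasts long enough for the \emph{healing} cells to act. Nearly every undominated vertex has a private healing cell, which takes its place once it is deleted. This reduces the number of occupied vertices of $S$ to $O(M\log\log(D)/\log D)$.

At this level the \emph{lock} cells, which are joined to $S$ by an expander, take over. They keep $S$ almost empty for exponential time. A conductance argument would require a fixed temperature, so we construct instead one potential function that works at all temperatures.

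This gives a graph with linear independence number on which the process finds $O(M\log\log D)$ vertices. Adding disjoint cliques of size about $d=D/K$ lowers the average degree to $d$. Balancing the contributions of the two parts gives $K=\sqrt{\log\log d}$.

\section{Further Related Work}

The closest work is \cite{CMRW}, from which we take the model, the use of cliques to block a large independent set, and the separate treatment of a burn-in phase. Our cells hold two mutually non-adjacent vertices with the same outside neighbors, so that a single deletion does not empty them. This is a variant of the ``clouds'' used in \cite{CMRW} for bipartite graphs. Our lock uses the passage from expansion to unique neighbors that is familiar from expander codes \cite{SS}, and the surplus function from matching theory \cite{LP}. Bounding hitting times with exponential potentials goes back at least to Hajek \cite{Haj82}.

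Earlier lower bounds for MP and SA concern matchings \cite{SH}, planted cliques \cite{Jer,CMZ} and mixing on sparse random graphs \cite{CE}. Positive results are known under structural assumptions. Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW} showed that Glauber dynamics finds independent sets of size $\Omega(n\log(\Delta)/\Delta)$ in triangle-free graphs of maximum degree $\Delta$. Davies and Tan \cite{DT} extended this to graphs whose neighborhoods contain few copies of $K_{t,t}$. Skachkov and Dorn \cite{SD} proved that MP is an approximation scheme on graphs excluding a fixed minor. Randomized greedy has been analyzed precisely on regular graphs of large girth \cite{GG}. Theorem~\ref{thm:easy} makes no structural assumption, and we know of no earlier bound of order larger than $1/d$ for these algorithms in that generality.

\section{The Metropolis Process}\label{sec:prelim}

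Given an independent set $I$, a vertex is \emph{occupied} if it lies in $I$, and \emph{free} if neither it nor any neighbor lies in $I$. The process starts from $I_0=\emptyset$. In step $j$ it draws a uniform vertex $v_j$ and a uniform $\zeta_j\in[0,1]$. If $v_j$ is free, it is added. If $v_j$ is occupied and $\zeta_j\le1/\lambda_j$, it is deleted. Otherwise nothing changes.

The \emph{fugacity} $\lambda_j\in[1,\infty]$ is $e^{1/\text{temperature}}$. It may depend on $G$, on the first $j-1$ steps, and on independent randomness. This is the Universal Metropolis Process of \cite{CMRW}. Constant sequences give MP, non-decreasing sequences give SA, and $\lambda_j\equiv\infty$ gives randomized greedy.

\paragraph{Continuous time.}
Perform the steps at the times of an independent Poisson process of rate $n$, and write $I(t)$ for the state at time $t$. Each vertex then \emph{rings} according to its own Poisson clock of rate $1$. Each free vertex is added at rate $1$, and each occupied vertex is deleted at rate $\gamma_t\in[0,1]$, the inverse fugacity of the next step. All we use about the schedule is that $\gamma_t$ is predictable.

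For a process $\Phi_t$ determined by the history, let $\cL\Phi_t$ be its \emph{drift}. This is its time derivative between steps, plus the sum over possible moves of the rate of the move times the change in $\Phi$. Our processes and their drifts are bounded on bounded time intervals, so $\Phi_t-\int_0^t\cL\Phi$ is a martingale.

We use Chernoff bounds throughout, often in the form
\begin{equation}\label{eq:tail}
\PP(X\ge a)\le(e\mu/a)^a
\end{equation}
for a binomial or Poisson variable $X$ of mean at most $\mu$. We also use that a count of events whose rate is bounded above or below can be compared with a Poisson variable.

In the next two lemmas, $u\le\sigma$ are stopping times, $u$ is finite, and probabilities are conditional on the history up to time $u$.

\begin{lemma}\label{lem:barrier}
Let $\Phi\ge0$ satisfy $\cL\Phi_t\le\beta_t$ on $[u,\sigma)$, where $\beta_t\ge0$ and $\int_u^\sigma\beta_t\,dt\le\bar\beta$ for a constant $\bar\beta$. Then $\Phi_t\ge y$ at some finite time $t\in[u,\sigma]$ with probability at most $(\Phi_u+\bar\beta)/y$.
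\end{lemma}

\begin{proof}
The process $\Phi_{t\wedge\sigma}+\bar\beta-\int_u^{t\wedge\sigma}\beta$ is a nonnegative supermartingale that dominates $\Phi_{t\wedge\sigma}$. Apply the maximal inequality.
\end{proof}

\begin{lemma}\label{lem:product}
Let $f_1,\dots,f_N$ be nonnegative processes such that each step changes at most one of them. Let $\beta_0,\beta_1,\tau\ge0$. Suppose that $f_i(u)\le\beta_0$, that $\cL f_i\le\beta_1\gamma_t$ on $[u,\sigma)$, and that $\int_u^\sigma\gamma_t\,dt\le\tau$. If $\mu\ge N(\beta_0+\beta_1\tau)$, then with probability at least $1-(e\mu/a)^a$, fewer than $a$ indices satisfy $f_i\ge1$ at every finite time in $[u,\sigma]$.
\end{lemma}

\begin{proof}
Put $\theta=a/\mu$ and $\Phi_t=\exp(-\theta N\beta_1\int_u^t\gamma)\prod_i(1+\theta f_i(t))$. Since each step changes at most one factor,
\[
\frac{\cL\Phi}{\Phi}=-\theta N\beta_1\gamma_t+\sum_i\frac{\theta\,\cL f_i}{1+\theta f_i}\le0.
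\]
We have $\Phi_u\le e^{\theta N\beta_0}$. If $a$ of the $f_i$ are at least $1$, then $\Phi\ge\theta^ae^{-\theta N\beta_1\tau}$. By Lemma~\ref{lem:barrier}, this happens with probability at most $e^{\theta\mu}\theta^{-a}=(e\mu/a)^a$.
\end{proof}

\section{Failure of Every Temperature Schedule}\label{sec:hard}

In this section we prove Theorem~\ref{thm:tradeoff}(a), and with it Theorem~\ref{thm:hard}. The main work is the following proposition.

\begin{proposition}\label{prop:core}
There is a universal constant $C_0$ with the following property. Let $D$ be a sufficiently large integer, let $R=\log\log D$, and let $M\ge(\log D)^{3/2}$ be an integer. There is a graph $H$ such that:
\begin{itemize}
\item $H$ has at most $C_0DM$ vertices, at most $C_0D^2M$ edges, and an independent set of size $DM$.
\item Run the process with any schedule on the disjoint union of $H$ and any other graph. With probability at least $1-\exp(-R^2M/\log D)$,
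\[
|I(t)\cap V(H)|\le C_0RM\qquad\text{for all }t\le\exp(RM\log(D)/3).
\]
\end{itemize}
\end{proposition}

Until Section~\ref{sec:finish}, asymptotic notation refers to $D\to\infty$, uniformly in $M$, and inequalities are claimed for large $D$. Note that any fixed polynomial in $D$ and $M$ is $e^{o(M)}$.

\subsection{Construction of the hard instance}

\paragraph{Parameters.}
Set
\[
\delta=10^{-3},\quad \ell=\lceil D^{1/10}\rceil,\quad b=\Big\lceil\frac{M}{\log D}\Big\rceil,\quad k=\lceil Rb\rceil,\quad c=\lceil4\log D\rceil,\quad\tau=8R,
\]
and let $r$ be the integer with $24\log D\le2^r<48\log D$. Then
\[
r\le2R,\qquad 4RM\le ck\le5RM,\qquad R^2M/\log D\le Rk=o(M).
\]
We will take union bounds over sets of at most $b$ out of $M$ objects. The number of such sets is at most
\begin{equation}\label{eq:countB}
(eM/b)^b\le e^{(R+1)b}\le e^{2k}.
\end{equation}
Fix a universal constant $A\ge1$ so large that
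\begin{equation}\label{eq:A}
\frac{100}{A}\Big(e^{2\delta}+32\sum_{i\ge0}4^ie^{-(1/4-4\delta)2^i}\Big)\le\frac\delta8.
\end{equation}

\paragraph{Cells.}
A \emph{cell with $q$ types} has vertex set $[q]\times[2]\times[\ell]$. The first coordinate of a vertex is its \emph{type} and the second is its \emph{slot}. Two distinct vertices of a cell are adjacent unless they have the same type and different slots. In our graph, vertices of the same type in a cell will have the same neighbors outside the cell. This has three consequences.
\begin{itemize}
\item A cell contains at most two occupied vertices, and they have the same type. The type cannot change unless the cell becomes empty.
\item If a cell contains exactly one occupied vertex, then its free vertices are exactly the $\ell$ vertices of the same type in the other slot.
\item In an empty cell, all $2\ell$ vertices of a type with no occupied neighbor are free.
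\end{itemize}

\paragraph{The random instance.}
The graph $H$ consists of an independent set $S$ of size $DM$ and the following cells. There are no edges between different cells. To \emph{join} a type to $v\in S$ means to connect $v$ to all $2\ell$ vertices of that type. All random choices are independent.
\begin{itemize}
\item \emph{Filter.} For $i=0,\dots,r$, layer $i$ has $M$ cells with $q_i=\lceil AD4^{-i}/\ell\rceil$ types each. Each type is joined to each $v\in S$ with probability $p_i=2^i/M$. Note that $p_i\le1/2$.
\item \emph{Healing cells.} There are $h=\lceil100RM\rceil$ cells with one type. Each is joined to each $v\in S$ with probability $1/M$.
\item \emph{Lock.} There are $L=2^{25}ck$ cells with one type. Each $v\in S$ picks $c$ of them uniformly, with replacement, and is joined to them. For $X\subseteq S$, let $\Gamma(X)$ be the set of lock cells joined to $X$.
\end{itemize}

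Since $q_i\ell\le2AD4^{-i}$, the graph has $O(DM)$ vertices, and $O(D^2M)$ edges lie inside cells. The expected number of edges meeting $S$ is at most
\[
DM\Big(\sum_{i}2q_i\ell\,2^i+\frac{2\ell h}{M}+2\ell c\Big)=O(D^2M).
\]
So $H$ has $O(D^2M)$ edges with probability at least $1/2$. There are $O(RM)$ cells. Writing $T(t)=I(t)\cap S$, we therefore have
\begin{equation}\label{eq:size}
|I(t)\cap V(H)|\le|T(t)|+O(RM).
\end{equation}
Our goal is to show that $|T(t)|\le M$ for a long time.

\paragraph{Properties of the instance.}
For $0\le i\le r$ define
\[
a_i=8DMe^{-2^i/4}+12\cdot2^{-i}M\log D,\qquad \rho_i=AD4^{-i}e^{-2\delta2^i},\qquad t_i=\frac{100}{\rho_i}.
\]
The choice of $r$ gives $a_r\le M$ and $\rho_i\ge D^{0.9}$. The times $t_i$ increase, and $\tb:=t_r\le D^{-0.8}$.

\begin{lemma}\label{lem:static}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(G1)] For every $i$, if a set $W$ contains a vertex from each of at least $M/2$ cells of layer $i$, then at most $a_i$ vertices of $S$ have no neighbor in $W$.
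\item[(G2)] For every $i$ and every $T\subseteq S$ with $|T|\le\delta M$, all but at most $M/16$ cells of layer $i$ contain at least $\rho_i$ vertices with no neighbor in $T$.
\item[(G3)] Every $X\subseteq S$ with $|X|\le32k$ satisfies $|\Gamma(X)|\ge0.9c|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (G1), there are at most $(q_i+1)^M\le D^M$ ways to choose one type from each of at least $M/2$ cells. For each choice, the number of vertices of $S$ joined to none of these types is binomial with mean at most $DMe^{-2^i/2}$. By \eqref{eq:tail}, it reaches $a_i$ with probability at most $\exp(-2^ia_i/4)\le D^{-3M}$. Take a union bound over the choices and over $i$.

For (G2), fix $T$. A type has no neighbor in $T$ with probability at least $(1-p_i)^{\delta M}\ge e^{-2\delta2^i}$. The expected number of such types in a cell is thus at least $\rho_i/\ell\ge D^{0.7}$. Except with probability $\exp(-D^{0.7}/8)$, there are at least $\rho_i/(2\ell)$ of them, and they contain at least $\rho_i$ vertices. Cells are independent, so more than $M/16$ of them fail with probability at most $2^M\exp(-MD^{0.7}/128)$. There are at most $(eD/\delta)^{\delta M}\le D^M$ sets $T$, so a union bound applies.

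For (G3), fix $X$ of size $j\le32k$ and reveal its $cj$ choices in order. Each repeats an earlier choice with conditional probability at most $cj/L\le2^{-20}$. Failure requires more than $cj/10$ repeats. The probability that some set of size $j$ fails is therefore at most
\[
\Big(\frac{eDM}{j}\Big)^j2^{cj}\Big(\frac{cj}{L}\Big)^{cj/10}\le\Big(\frac{eDMc}{L}\,2^{20-c}\Big)^j\le\big(2^{-c}D\log D\big)^j\le D^{-j}.
\]
The sum over $j\ge1$ is $o(1)$.
\end{proof}

We need one more property: the vertices left undominated by the filter should be typical with respect to the healing cells. This takes some care, because the schedule may depend on $H$. We use the fact that a schedule makes few decisions before time $\tb$, and we take a union bound over all of them.

For $E\subseteq S$, call $v\in E$ \emph{guarded in $E$} if some healing cell has $v$ as its only neighbor in $E$. For an independent set $J$ and a set $B$ of cells of layer $r$, define
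\[
E(J,B)=\{v\in S:\ v\text{ has no neighbor in }J\text{ that lies in a cell of layer $r$ outside }B\}.
\]
Let $\cC$ be the record of ring times of the vertices of $H$ during $[0,\tb]$. For $\omega\in\{0,1\}^b$, consider the following trajectory on $H$, driven by $\cC$ and started from the empty set. A free vertex is added when it rings. The $j$-th ring at an occupied vertex deletes that vertex if and only if $j\le b$ and $\omega_j=1$. Let $J^\omega$ be the state at time $\tb$.

Let $\cB$ be the event that, for some $\omega$ and some $B$ with $|B|\le b$, the set $E(J^\omega,B)$ has at most $M$ vertices and at least $k$ of them are not guarded in it. This event depends only on $H$ and $\cC$.

\begin{lemma}\label{lem:guard}
With probability $1-o(1)$, the graph $H$ satisfies
\begin{enumerate}
\item[(G4)] $\PP(\cB\mid H)\le e^{-10Rk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the set of healing cells in which no vertex rings by time $\tb$. Each healing cell lies outside $Q$ independently with probability at most $2\ell\tb=o(1)$. Hence $|Q|\ge h/2$ except with probability $e^{-h/2}\le e^{-16Rk}$.

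Condition on a record $\cC$ with $|Q|\ge h/2$, and on all edges except those between $S$ and the cells of $Q$. These cells stay empty in every trajectory, so all the sets $E(J^\omega,B)$ are now determined. Fix one such set $E$ with $|E|\le M$, and fix $X\subseteq E$ with $|X|=k$. Each cell of $Q$, independently, has exactly one neighbor in $E$ and has it in $X$ with probability
\[
\frac kM\Big(1-\frac1M\Big)^{|E|-1}\ge\frac{k}{eM}.
\]
So no vertex of $X$ is guarded with probability at most $\exp(-hk/(2eM))\le e^{-18Rk}$.

There are $2^b\le e^k$ choices of $\omega$, at most $e^{2k}$ choices of $B$ by \eqref{eq:countB}, and at most $(eM/k)^k\le e^{Rk}$ choices of $X$. Thus $\PP(\cB)\le2e^{-16Rk}$, and Markov's inequality gives the lemma.
\end{proof}

From now on, fix a graph $H$ that has $O(D^2M)$ edges and satisfies (G1)--(G4). Then fix any schedule. All remaining probabilities are over the process alone.

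\subsection{Analysis of the burn-in phase}

Write $E_B=E(I(\tb),B)$.

\begin{lemma}[Burn-in]\label{lem:burn}
With probability at least $1-2e^{-10Rk}$, all of the following hold.
\begin{enumerate}
\item $|T(t)|\le\delta M$ for all $t\le\tb$.
\item At least $3M/4$ cells of layer $r$ are nonempty at time $\tb$.
\item For every set $B$ of at most $b$ cells of layer $r$, we have $|E_B|\le M$, and fewer than $k$ vertices of $E_B$ are not guarded in $E_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_i(t)$ be the number of empty cells in layer $i$. Let $\sigma_0$ be the first time by which more than $\delta M$ additions have been made in $S$. Let $\sigma_1$ be the first time $t$ such that, for some $i$, both $t\ge t_i$ and $z_i(t)\ge M/4$. We show that neither of these times is likely to come first and be at most $\tb$.

Before $\sigma_0$, the count $z_i$ increases by one at rate at most $M$. By (G2), it decreases by one at rate at least $\rho_i(z_i-M/16)$. For $\Phi_t=\exp(z_i(t)-M(1-t/t_i)_+)$ this gives
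\[
\frac{\cL\Phi}{\Phi}\le\frac{M\rho_i}{100}+(e-1)M-(1-e^{-1})\rho_i\Big(z_i-\frac M{16}\Big)_+ .
\]
The right side is negative when $z_i\ge M/8$. Hence $\cL\Phi\le M\rho_ie^{M/8}$ before $\sigma_0$. Since $\Phi_0=1$ and $\tb\le1$, Lemma~\ref{lem:barrier} gives
\[
\PP(\sigma_1\le\sigma_0\wedge\tb)\le\sum_{i=0}^r\big(1+M\rho_ie^{M/8}\big)e^{-M/4}=e^{-\Omega(M)}.
\]

Before $\sigma_1$, property (G1) shows that at most $a_i$ vertices of $S$ are free during $[t_i,t_{i+1})$. The number of additions in $S$ up to time $\sigma_1\wedge\tb$ is therefore dominated by a Poisson variable of mean
\[
DMt_0+\sum_{i<r}a_it_{i+1}\le\frac{\delta M}8+24M\tb\log D\le\frac{\delta M}4,
\]
where we used \eqref{eq:A}. By \eqref{eq:tail}, $\PP(\sigma_0\le\sigma_1\wedge\tb)=e^{-\Omega(M)}$.

So with probability $1-e^{-\Omega(M)}$ both $\sigma_0$ and $\sigma_1$ exceed $\tb$, which gives items 1 and 2. Since $3M/4-b\ge M/2$, property (G1) then gives $|E_B|\le a_r\le M$.

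By \eqref{eq:size}, the number of rings at occupied vertices of $H$ up to time $\sigma_0\wedge\tb$ is dominated by a Poisson variable of mean $O(RMD^{-0.8})$. It reaches $b$ with probability at most $D^{-b/2}\le e^{-M/2}$. If it stays below $b$ and $\sigma_0>\tb$, then $I(\tb)\cap V(H)=J^\omega$ for some $\omega$. Item 3 then holds unless $\cB$ occurs. The lemma follows from (G4) and $Rk=o(M)$.
\end{proof}

\subsection{Analysis of the healing phase}

The length of this phase is measured by the amount of deletion that the schedule allows. Define
\[
\Lambda_t=\int_{\tb}^t\gamma_{t'}\,dt',\qquad \te=\inf\{t\ge\tb:\Lambda_t=\tau\}.
\]
We have $\te\ge\tau\ge1$. It is possible that $\te=\infty$, as happens for randomized greedy.

\begin{lemma}[Healing]\label{lem:heal}
Condition on a history up to time $\tb$ that satisfies the conclusions of Lemma~\ref{lem:burn}. With probability at least $1-2e^{-2Rk}$, we have $|T(t)|\le M$ for all finite $t\in[\tb,\te]$, and $|T(\te)|\le2k$ if $\te<\infty$.
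\end{lemma}

\begin{proof}
Consider the cells of layer $r$ that are nonempty at time $\tb$. Such a cell \emph{collapses} when it first becomes empty. Until then it keeps its type.

\emph{Step 1: few cells collapse.} Give each of these cells a value $f$. The value is $1$ if the cell has collapsed. Otherwise it is $1/\ell$ if the cell holds one vertex and $0$ if it holds two. The drift of $f$ in these three cases is
\[
0,\qquad \gamma_t(1-1/\ell)-\ell\cdot(1/\ell)\le0,\qquad 2\gamma_t/\ell.
\]
Apply Lemma~\ref{lem:product} with $\beta_0=1/\ell$, $\beta_1=2/\ell$ and $\mu=M(1+2\tau)/\ell$. The probability that $b$ cells collapse by time $\te$ is at most
\[
(e\mu/b)^b\le D^{-b/20}\le e^{-M/20}\le e^{-2Rk}.
\]

\emph{Step 2: guarded vertices leave.} Fix a set $B$ of at most $b$ cells of layer $r$. Let $\sigma_B$ be the minimum of $\te$ and the first time that a cell outside $B$ collapses. We have $T(t)\subseteq E_B$ on $[\tb,\sigma_B)$.

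For each guarded $v\in E_B$, fix a healing cell whose only neighbor in $E_B$ is $v$. These cells are distinct. Before $\sigma_B$, the only vertex of $S$ that can block the cell of $v$ is $v$ itself. Define $g_v$ by the table below, which also bounds its drift.
\[
\begin{array}{l|c|l}
\text{state} & g_v & \text{upper bound on }\cL g_v\\ \hline
v\text{ is occupied} & 1 & -\tfrac34\gamma_t\\[2pt]
v\text{ is unoccupied and its cell is empty} & 1/4 & \tfrac34+2\ell(\tfrac1\ell-\tfrac14)\le-1\\[2pt]
\text{its cell holds one vertex} & 1/\ell & \tfrac14\gamma_t-\ell\cdot\tfrac1\ell\le-\tfrac34\\[2pt]
\text{its cell holds two vertices} & 0 & 2\gamma_t/\ell
\end{array}
\]
In every state, $\cL g_v\le-\gamma_tg_v/2+2\gamma_t/\ell$. Hence $f_v=e^{(\Lambda_t-\tau)/2}g_v$ satisfies
\[
f_v(\tb)\le e^{-\tau/2}=(\log D)^{-4},\qquad \cL f_v\le2\gamma_t/\ell\quad\text{on }[\tb,\sigma_B).
\]
Moreover, $f_v(\te)=1$ if $v$ is occupied at time $\te$. Each step changes at most one $f_v$, so Lemma~\ref{lem:product} applies with $\mu=2M(\log D)^{-4}$. The probability that $\sigma_B=\te<\infty$ and at least $k$ guarded vertices of $E_B$ are occupied at time $\te$ is at most
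\[
(e\mu/k)^k\le(\log D)^{-3k}=e^{-3Rk}.
\]
By \eqref{eq:countB}, this happens for some $B$ with probability at most $e^{2k-3Rk}\le e^{-2Rk}$.

Suppose that neither the bad event of Step 1 nor that of Step 2 occurs. Let $B$ be the set of cells that collapse by time $\te$. Then $|B|\le b$ and $T(t)\subseteq E_B$ at all finite times in $[\tb,\te]$, so $|T(t)|\le M$. If $\te<\infty$, then $T(\te)$ contains fewer than $k$ guarded vertices and fewer than $k$ unguarded ones.
\end{proof}

\subsection{Analysis of the lock}

Let $Y(t)$ be the set of empty lock cells. It contains $\Gamma(T(t))$. Let $F(t)=Y(t)\setminus\Gamma(T(t))$ be the set of empty lock cells that are not blocked. Each cell of $F(t)$ receives a vertex at rate $2\ell$. We first check that $F$ is small when the healing phase ends.

\begin{lemma}\label{lem:holes}
The probability that $\te<\infty$, that $|T(t)|\le M$ for all $t\le\te$, and that $|F(\te)|>ck$, is at most $e^{-2Rk}$.
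\end{lemma}

\begin{proof}
Let $\sigma$ be the minimum of $\te$ and the first time that $|T|>M$. Put $\Phi_t=\exp(|F(t)|/100-L(1-t)_+)$, so that $\Phi_0\le1$.

Before $\sigma$, lock cells become empty at total rate at most $\gamma_tL$, and each such move adds one cell to $F$. Deletions in $S$ occur at rate at most $\gamma_tM$, and each adds at most $c$ cells to $F$. No other move increases $|F|$. Since $M\le L$ and $e^{c/100}\le2D^{0.04}$,
\[
\frac{\cL\Phi}{\Phi}\le D^{1/20}L\,(\one_{\{t<1\}}+\gamma_t)-\frac{\ell|F|}{100}.
\]
The right side is negative when $|F|\ge ck/2=2^{-26}L$. Therefore
\[
\cL\Phi\le D^{1/20}Le^{ck/200}(\one_{\{t<1\}}+\gamma_t)\qquad\text{on }[0,\sigma).
\]
The last factor has integral at most $\tau+2$ over $[0,\te]$. As $\te\ge1$, Lemma~\ref{lem:barrier} bounds the probability in question by
\[
\big(1+(\tau+2)D^{1/20}Le^{ck/200}\big)e^{-ck/100}\le e^{-ck/300}\le e^{-2Rk}.\qedhere
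\]
\end{proof}

The size of $\Gamma(T)$ is a natural measure of the damage done to the lock, but we cannot control the rate at which additions increase it. We use the following regularized version. For $T\subseteq S$ with $|T|\le32k$, let
\[
\varphi(T)=\min\big\{|\Gamma(X)|-|X|:\ T\subseteq X\subseteq S,\ |X|\le32k\big\}.
\]
This function is non-decreasing in $T$. By (G3), it satisfies $0\le\varphi(T)\le c|T|$.

\begin{lemma}\label{lem:surplus}
In any state with $|Y|\le10ck$, the following hold.
\begin{enumerate}
\item $|T|<12k$.
\item Adding a free vertex of $S$ increases $\varphi(T)$ by at most $c$, and at most $|F|$ free vertices of $S$ increase it at all.
\item At least half of the vertices $v\in T$ satisfy $\varphi(T\setminus\{v\})\le\varphi(T)-c/2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of free vertices of $S$. Then $\Gamma(T\cup Z)\subseteq Y$. By (G3), any $12k$ vertices of $S$ are joined to more than $10ck$ lock cells. Hence $|T\cup Z|<12k$, which proves item 1.

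Let $X$ attain the minimum in $\varphi(T)$. By (G3), $(0.9c-1)|X|\le\varphi(T)\le(c-1)|T|$, so $|X|\le1.2|T|$. In particular $|X\cup Z|\le32k$.

For $v\in Z$, the set $X\cup\{v\}$ shows that $\varphi(T\cup\{v\})\le\varphi(T)+c$, and that there is no increase if $v\in X$. Next, $\Gamma(Z)\subseteq Y=\Gamma(T)\cup F\subseteq\Gamma(X)\cup F$. Comparing $X$ with $X\cup Z$ gives
\[
|\Gamma(X)|-|X|\le|\Gamma(X)|+|F|-|X|-|Z\setminus X|.
\]
So $|Z\setminus X|\le|F|$, which proves item 2.

For $v\in X$, let $\pi(v)\le c$ be the number of lock cells whose only neighbor in $X$ is $v$. Then
\[
\sum_{v\in X}\pi(v)\ge2|\Gamma(X)|-c|X|\ge0.8c|X|.
\]
Hence at most $0.4|X|\le|T|/2$ vertices have $\pi(v)<c/2$. For every other $v\in T$, the set $X\setminus\{v\}$ gives the bound in item 3.
\end{proof}

\begin{lemma}[Lock]\label{lem:lock}
Suppose that $|T(u)|\le2k$ and $|F(u)|\le ck$ at a finite stopping time $u$. With conditional probability at least $1-\ell^{-ck}$, we have $|T(t)|<12k$ for all $t\in[u,u+\ell^{ck}]$.
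\end{lemma}

\begin{proof}
Let $\eta=4/\sqrt\ell$. Give a lock cell weight $w=1$ if it holds two vertices, $w=1+\eta$ if it holds one, and $w=\sqrt\ell$ if it is empty. Define
\[
\Phi=\exp\Big(\frac{4\varphi(T)}{c}\Big)\prod_{\text{lock cells}}w .
\]
Let $\sigma$ be the first time after $u$ at which $|Y|>10ck$. Note that $|Y(u)|\le3ck$. The move at time $\sigma$ leaves $T$ unchanged, so $\Phi$ is defined on $[u,\sigma]$ by Lemma~\ref{lem:surplus}. Before $\sigma$, the moves contribute to $\cL\Phi/\Phi$ as follows.
\begin{itemize}
\item Lock cells holding two vertices contribute at most $2\gamma_t\eta L\le\gamma_tk/2$ in total, since $\eta L=2^{27}ck/\sqrt\ell\le k/4$.
\item A lock cell holding one vertex contributes at most $\gamma_t\sqrt\ell-\ell\eta/(1+\eta)\le0$.
\item Each cell of $F$ contributes $2\ell\big((1+\eta)/\sqrt\ell-1\big)\le-\ell$. The other empty lock cells are blocked.
\item Additions in $S$ contribute at most $e^4|F|$, by item 2 of Lemma~\ref{lem:surplus}.
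\item Deletions in $S$ never increase $\Phi$. By item 3 of Lemma~\ref{lem:surplus}, at least half of them multiply it by at most $e^{-2+4/c}\le1/2$. So they contribute at most $-\gamma_t|T|/4$.
\end{itemize}
Moves elsewhere in the graph do not change $\Phi$. Altogether,
\begin{equation}\label{eq:lockdrift}
\frac{\cL\Phi}{\Phi}\le\gamma_t\Big(\frac k2-\frac{|T|}4\Big)-\frac{\ell|F|}2 .
\end{equation}
For every $\gamma_t\in[0,1]$, this is non-positive if $|T|\ge2k$ or $|F|\ge ck$. On the other hand, if $|T|\le2k$ and $|F|\le ck$, then $|Y|\le3ck$ and
\[
\Phi\le e^{8k}\,e^{\eta L}\,\ell^{3ck/2}\le\ell^{2ck}.
\]
It follows that $\Phi_u\le\ell^{2ck}$ and that $\cL\Phi\le k\ell^{2ck}$ on $[u,\sigma)$. If $\sigma$ is finite, then $\Phi_\sigma\ge\ell^{5ck}$. By Lemma~\ref{lem:barrier},
\[
\PP(\sigma\le u+\ell^{ck})\le\big(\ell^{2ck}+k\ell^{3ck}\big)\ell^{-5ck}\le\ell^{-ck}.
\]
Before $\sigma$ we have $|T|<12k$ by Lemma~\ref{lem:surplus}.
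\end{proof}

\subsection[Proof of the lower bound]{Proof of Theorem~\ref{thm:tradeoff}(a)}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Combine Lemmas~\ref{lem:burn}, \ref{lem:heal} and~\ref{lem:holes} with Lemma~\ref{lem:lock}, applied at $u=\te$ when this time is finite. Since $12k\le M$, we get $|T(t)|\le M$ for all $t\le\ell^{ck}$, except with probability
\[
2e^{-10Rk}+3e^{-2Rk}+\ell^{-ck}\le e^{-Rk}\le\exp(-R^2M/\log D).
\]
Also $\ell^{ck}\ge\exp(0.4RM\log D)$. The proposition now follows from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a)]
We may assume $C_0\ge1$. Set
\[
D=\lceil Kd\rceil,\qquad M=\Big\lfloor\frac{n}{16C_0K^2d}\Big\rfloor .
\]
By \eqref{eq:range}, $D\le n$ and $M=\Omega(\log^2n/\log\log n)$. So $M\ge(\log D)^{3/2}$ if $d_0$ is large. The graph $H$ of Proposition~\ref{prop:core} has at most $n/8$ vertices and at most $nd/4$ edges.

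Form $G$ by adding disjoint cliques of size $\lfloor d/2\rfloor$, the last one possibly smaller, until there are $n$ vertices. The cliques have at most $nd/4$ edges, and at least $n/2$ vertices lie in cliques of full size. So the average degree of $G$ is between $d/5$ and $d$. Moreover, $\alpha(G)\ge DM=\Omega(n/K)$.

We have $\log D=\Theta(\log d)$, $R=\Theta(\log\log d)$ and $RM=\Theta(\kappa)$. The cliques contribute at most $3n/d\le3\kappa$ vertices to any independent set. Hence $|I(t)|=O(\kappa)$ up to time $U=\exp(RM\log(D)/3)$, except with probability $\exp(-\Omega(\kappa\log\log(d)/\log d))$. Finally, at least $U$ steps are made by time $U$, except with probability $e^{-\Omega(nU)}$.
\end{proof}

\section{Guarantees for Every Temperature Schedule}\label{sec:easy}

We now prove Theorem~\ref{thm:tradeoff}(b) and Theorem~\ref{thm:easy}, and show that our time bound is optimal. The notation of Section~\ref{sec:hard} is no longer in force.

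\subsection{Large independent sets force many additions}

\begin{proposition}\label{prop:many}
Suppose that an $n$-vertex graph has an independent set $S$ of size $s\ge n/\log\Delta$ whose vertices all have degree at most $\Delta$. Let $m=s/(10\Delta)$. If $\Delta$ and $m$ exceed a universal constant, then for every schedule,
\[
\PP\left(\max_{t\le\Delta^{-1/2}}|I(t)|\ge\frac{m\log\log\Delta}{200}\right)\ge\frac34 .
\]
\end{proposition}

\begin{proof}
Put $u_0=1/(10\Delta)$, $u_1=\Delta^{-1/2}$ and $k=\lfloor m\log\log(\Delta)/64\rfloor$. Here $o(1)$ denotes a quantity that tends to zero as $\min\{m,\Delta\}\to\infty$.

\emph{Step 1: the seeds.} Let $S_0$ be the set of vertices of $S$ that have no neighbor ringing in $[0,u_0]$. Since $\EE|S\setminus S_0|\le s/10$, we have $|S_0|\ge s/2$ with probability at least $4/5$. The set $S_0$ is determined by the clocks outside $S$ on $[0,u_0]$. Condition on these clocks, and assume $|S_0|\ge s/2$. It suffices to show that the conditional probability of failure is $o(1)$.

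Let $P$ be the set of vertices of $S_0$ that ring in $[0,u_0]$. Each vertex of $S_0$ lies in $P$ independently, with probability at most $u_0$. Let $P'\subseteq P$ consist of the vertices of $P$ that ring exactly once in $[0,u_1]$. Each vertex of $S_0$ lies in $P'$ independently, with probability $u_0e^{-u_1}\ge0.9u_0$. As $su_0=m$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:seeds}
|P|\le2m\qquad\text{and}\qquad|P'|\ge m/4 .
\end{equation}
Whatever the schedule, every vertex of $P'$ is occupied throughout $[u_0,u_1]$.

\emph{Step 2: counting trajectories.} For a sequence of vertices $x=(x_1,\dots,x_j)$, let $Z(x)$ be the set of vertices of $S_0$ that have no neighbor in $x$. Suppose that the vertices added since time $u_0$ are $x_1,\dots,x_j$, in this order. Some of them may have been deleted again. In any case, every vertex of $Z(x)\setminus(P\cup\{x_1,\dots,x_j\})$ is free.

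For $0\le j\le k$ define
\[
y_j=2\log\log\Delta\cdot(1+32/m)^j,\qquad s_j=se^{-y_j}.
\]
Then $y_k\le2\log\log\Delta\cdot\sqrt{\log\Delta}\le\frac14\log\Delta$. Consequently $s_j\ge s\Delta^{-1/4}\ge2(2m+k)$ for all $j\le k$. So if $|P|\le2m$ and $|Z(x)|\ge s_j$, then at least $s_j/2$ vertices remain free until the next addition. Free vertices are all added at the same rate. Hence any given vertex is the next one added with conditional probability at most $2/s_j$.

Note that $|Z(\emptyset)|=|S_0|\ge s_0$. Call a sequence $x$ of length $j\in\{1,\dots,k\}$ \emph{critical} if
\[
|Z(x_1,\dots,x_i)|\ge s_i\quad\text{for all }0\le i<j,\qquad\text{and}\qquad|Z(x)|<s_j .
\]
For a critical $x$, let $\mathcal E_x$ be the event that $|P|\le2m$, that $|P\cap Z(x)|\ge m/4$, and that the first $j$ additions after time $u_0$ are $x_1,\dots,x_j$. The first two conditions are determined at time $u_0$. The variable $|P\cap Z(x)|$ is binomial with mean at most $u_0s_j=me^{-y_j}$. By \eqref{eq:tail} and the previous paragraph,
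\[
\PP(\mathcal E_x)\le\big(4e\cdot e^{-y_j}\big)^{m/4}\prod_{i<j}\frac2{s_i}.
\]
There are at most $n^j$ critical sequences of length $j$. We have $2n/s\le2\log\Delta\le e^{y_i}$, $4e\le e^{y_j/2}$ and $\sum_{i<j}y_i\le my_j/32$. Therefore
\[
\sum_{x\text{ of length }j}\PP(\mathcal E_x)\le\exp\Big(-\frac{my_j}8+2\sum_{i<j}y_i\Big)\le\exp\Big(-\frac{my_j}{16}\Big)\le\exp\Big(-\frac{m\log\log\Delta}8\Big).
\]
Summing over $j\le k$ shows that, with probability $1-o(1)$, none of the events $\mathcal E_x$ occurs.

\emph{Step 3: conclusion.} Suppose that \eqref{eq:seeds} holds and that no $\mathcal E_x$ occurs. A vertex added during $(u_0,u_1]$ has no neighbor in $P'$. So every sequence $x$ of additions made in this interval has $|P\cap Z(x)|\ge|P'|\ge m/4$. It follows that no initial segment of the sequence of additions is critical. Thus at least $s_k/2\ge s\Delta^{-1/4}/2$ vertices are free from time $u_0$ until the $k$-th addition or time $u_1$, whichever comes first.

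A Poisson variable of mean $(u_1-u_0)s\Delta^{-1/4}/2\ge2m\Delta^{1/4}$ is less than $k$ with probability $o(1)$. Hence, with probability $1-o(1)$, at least $k$ additions are made in $(u_0,u_1]$.

If $|I(t)|<k/2$ throughout this interval, then these additions must be accompanied by at least $k/2$ deletions. But while $|I(t)|<k/2$, deletions occur at rate less than $k/2$. By \eqref{eq:tail}, that many deletions occur with probability at most $(eu_1)^{k/2}=o(1)$. So the process reaches size $k/2\ge m\log\log(\Delta)/200$ with conditional probability $1-o(1)$.
\end{proof}

\subsection[Proofs of the guarantees]{Proofs of Theorem~\ref{thm:tradeoff}(b) and Theorem~\ref{thm:easy}}

In both proofs we return to discrete time by noting that at most $n$ steps are made by time $1/2$, except with probability $e^{-\Omega(n)}$.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
The degrees in a maximum independent set sum to at most $nd/2\le Kd\,\alpha(G)/2$. So at least half of its vertices have degree at most $\Delta=Kd$. Let $S$ be the set of these vertices. Then
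\[
s\ge\frac n{2K}\ge\frac{n}{\log\Delta},\qquad m\ge\frac{n}{20K^2d}\ge\frac{\log^2n}{20\log\log n}.
\]
Proposition~\ref{prop:many} applies if $d_0$ is large. With probability at least $3/4$, it gives a set of size at least $\kappa/4000$ by time $\Delta^{-1/2}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Let $K=n/\alpha(G)$. If $K\le\sqrt{\log\log d}$, then
\[
\kappa=\frac{\alpha(G)\log\log d}{Kd}\ge\frac{\alpha(G)\sqrt{\log\log d}}{d},
\]
and Theorem~\ref{thm:tradeoff}(b) gives the claim.

Otherwise we use the standard Caro--Wei argument (see \cite{AS}). A vertex is occupied at time $t$ if it has rung exactly once and none of its neighbors has rung. For $t=1/(d+1)$, convexity gives
\begin{equation}\label{eq:turan}
\EE|I(t)|\ge\sum_vte^{-t(\deg(v)+1)}\ge\frac{n}{e(d+1)} .
\end{equation}
This suffices, because $n=K\alpha(G)\ge\alpha(G)\sqrt{\log\log d}$.
\end{proof}

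\subsection{Optimality of the time bound}

\begin{proposition}\label{prop:escape}
On any $n$-vertex graph $G$ and for any integer $1\le k\le\alpha(G)$, MP with $\lambda=1$ reaches an independent set of size $k$ within $2k(en/k)^{2k}$ steps in expectation.
\end{proposition}

\begin{proof}
Fix an independent set $J$ of size $k$, and consider any state of size $j<k$. With probability $j!/n^j\ge k!/n^k$, the next $j$ steps delete all its vertices. With probability $k!/n^k$, the following $k$ steps add all of $J$. So from any state, size $k$ is reached within $2k$ steps with probability at least $(k/(en))^{2k}$.
\end{proof}

On the graphs of Theorem~\ref{thm:tradeoff}(a), take $k=\lfloor C\kappa\rfloor+1$, which is at most $\alpha(G)$ when $d_0$ is large. Since $n/k\le d$, the bound is $\exp(O(\kappa\log d))$.

\section{Conclusion}

For graphs of average degree $d$, we have determined up to constant factors both the worst-case approximation ratio of MP and SA and the exponent of the time needed to exceed it. The ratio is the same for all schedules. The constant $d_0$ in our proofs is very large, and we have made no attempt to reduce it.

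We have not determined the ratio for graphs of \emph{maximum} degree $\Delta$. In the range \eqref{eq:range}, with $\Delta$ in place of $d$, every schedule achieves an expected ratio of $\Omega(\log\log(\Delta)/\Delta)$. This follows from Proposition~\ref{prop:many} when $\alpha(G)\ge n/\log\Delta$, and from \eqref{eq:turan} otherwise. Our hard instances do not match this bound, because the later filter layers and the lock contain vertices whose degree is far above the average. Is $\log\log(\Delta)/\Delta$ the right answer? The sharp ratio for bipartite graphs, where cliques are not available, is also left open here.

\end{document}
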